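# Gaussian mixtures with arbitrarily dependent labels: minimax rates, exact risk, and the price of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $Y_i=\eta_i\theta+\xi_i\in\mathbb R^d$, where the hidden labels $\eta_1,\dots,\eta_n$ have an arbitrary joint law. We show that the minimax risk for $\theta$ is governed by the likelihood ratio for detecting the labels in dimension one. This gives non-asymptotic rates for every label law, and an exact formula as $d\to\infty$ with no condition on $n/d$. As applications we find a sharp threshold for ferromagnetic Ising labels on general graphs, and the rate for the critical planar Ising model. For Markov labels we solve two open problems of Karagulyan and Ndaoud. Adapting to the flip probability costs a factor of exact order $1+(\log\log n)/d$. The flip probability itself has a dimension-free minimax rate above an explicit threshold, and cannot be estimated below it.

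## 1. Introduction

We observe the $d\times n$ matrix
$$Y=\theta\eta^\top+Z,\qquad \theta=\sqrt r\,u,\quad |u|=1,\quad d\ge2 .$$
Here $Z$ has independent $N(0,1)$ entries and $\eta\sim\pi$ is independent of $Z$. The law $\pi$ is any law on $\mathbb R^n$ with bounded support; the main case is $\{\pm1\}^n$. Put $\ell(x,y)=\min(|x-y|,|x+y|)$ and
$$R(r)=\inf_{\hat u}\sup_{u}\mathbb E\,\ell^2(\hat u,u),$$
where $\hat u\in\mathbb R^d$ may be randomized. Then $rR(r)$ is the local minimax risk for $\theta$. The symbols $c,C,\lesssim,\asymp$ refer to absolute constants.

*Markov labels* form a stationary chain on $\{\pm1\}$ with flip probability $\delta\in(0,1/2]$. We write $\rho=1-2\delta$ and
$$M_D(r,\delta)=\frac Dn+\min\Big\{\sqrt{\frac{\delta D}n},\ \frac{\delta D}{nr}\Big\}.$$

### 1.1 Previous results

**Known $\delta$.** Wu and Zhou [WZ] found the rate for independent labels. For Markov labels, Zhang and Weinberger [ZW] showed that $rR(r)$ has order $\min\{r,\ d/n+\delta d/(nr)\}$, up to a logarithmic gap in the lower bound. Karagulyan and Ndaoud [KN] attained $M_d(r,\delta)$ with exponential deviations and without knowing $r$.

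**Unknown $\delta$.** The adaptive estimator of [KN] attains the worst-case rate, but its local rate can be polynomially worse than $M_d$. That paper poses three problems:

1. Treat more general dependence structures (also asked in [ZW]).
2. Find the adaptive local rates, which are conjectured to differ from $M_d$.
3. Find the minimax rate for $\delta$, including its dependence on $d$.

On the third problem, [ZW] give the upper bound $(\log n)/(r\sqrt n)$ when $\theta$ is known and $r\le1$. Kaddouri and Ndaoud [KaN] recently obtained sharp results for recovering the labels. They estimate $\delta$ within a constant factor in the regime where recovery is possible.

**Other label laws.** Lee, Mukherjee and Mukherjee [LMM] treat fixed $d$ and fixed $\theta$. They prove $\sqrt n$-consistency for arbitrary labels, and efficiency for certain mean-field Ising labels.

**Exact asymptotics.** For $n\asymp d$, replica-symmetric formulas are known for product priors [Mi, BM]. Aubin et al. [ALMKZ] extended them to structured priors in the same proportional regime. This excludes the regime $d\ll n$, in which dependence changes the rate.

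### 1.2 New results

Let $W\sim N(0,I_n)$. The log-likelihood ratio of the one-dimensional observation $\sqrt s\,\eta+W$ against pure noise is the convex function
$$L_s(x)=\log\int e^{\sqrt s\langle\zeta,x\rangle-s|\zeta|^2/2}\,\pi(d\zeta).$$
Define
$$\lambda_s(\eta)=\mathbb E_W L_s(\sqrt s\,\eta+W),\qquad \psi(s)=\mathbb E\lambda_s(\eta),\qquad U(s)=\mathbb E\,\frac d{d+\lambda_s^+(\eta)} .$$
Thus $\psi(s)$ is a Kullback–Leibler divergence. Neither $\lambda_s$ nor $\psi$ involves $d$.

**Theorem 1 (every label law).** For all $n,d,r,\pi$:

(a) There is an estimator such that for every $u$, every $\eta\in\mathbb R^n$ and every $x>0$,
$$\mathbb P\Big(\ell^2(\hat u,u)>\frac{C(d+x)}{d+\lambda^+_{r/24}(\eta)}\ \Big|\ \eta\Big)\le5e^{-x}.$$

(b) Let $u$ be uniform on the sphere. For every estimator and every set $B$ with $\pi(B)>0$,
$$\mathbb P\Big(\ell^2(\hat u,u)\ge\frac{cd}{d+\mathbb E[\lambda_{2r}\mid B]+\log(1/\pi(B))}\ \Big|\ \eta\in B\Big)\ge\frac12 .$$
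In particular, $R(r)\ge cd/(d+\psi(2r))$.

(c) Consequently,
$$\frac{c\,U(2r)}{1+d^{-1}\log(1/U(2r))}\le R(r)\le C\,U(r/24).$$

For binary labels $\lambda_s\le sn/2$, so the denominator in (c) is at most $2$ once $d\ge\log(1+nr)$. The risk is then determined for every $\pi$, up to absolute constants in the risk and in the signal strength.

**Theorem 2 (exact risk).** Let $d\to\infty$, with $n,r,\pi$ depending on $d$ in any way. Suppose that $\lambda_{sr}(\eta)/d\to\varphi(s)$ in probability for each $s\ge0$, where $\varphi$ is deterministic, finite and continuous. Suppose that
$$m\mapsto\varphi(m)+\tfrac12\big(m+\log(1-m)\big)$$
has a unique maximizer $m_*$ on $[0,1)$. Then $R(r)\to1-m_*$.

A *ferromagnet* is a law on $\{\pm1\}^n$ proportional to $\exp\sum J_{ij}\eta_i\eta_j$ with all $J_{ij}\ge0$, or a limit of marginals of such laws. Markov labels are an example. Write $\Sigma=\mathbb E\eta\eta^\top$.

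**Theorem 3 (Ising labels).**

(a) Let $\pi$ be a ferromagnet on any graph. Suppose $d\to\infty$, $d=o(\|\Sigma\|_F^2/\|\Sigma\|_{op}^2)$ and $r^2\|\Sigma\|_F^2/d\to\kappa\in(0,\infty)$. Then
$$R(r)\to\min(1,1/\kappa).$$

(b) Let $\pi$ be the critical Ising measure on $\mathbb Z^2$, restricted to a square with $n$ sites, and let $r\le1$. Put $\epsilon^2=\min\{1,d/(nr^{8/7})\}$. Some estimator has $\ell^2(\hat u,u)\le C\epsilon^2$ with probability at least $0.9$ for every $u$. None does so with $c\epsilon^2$.

For Markov labels with $1\ll d\ll n\delta$, part (a) gives the exact threshold and the exact risk:
$$r_c=\sqrt{\frac dn\cdot\frac{1-\rho^2}{1+\rho^2}},\qquad rR(r)\sim\min(r,\ r_c^2/r)\quad\text{for }r\asymp r_c .$$
In (b) the threshold is $(d/n)^{7/8}$, compared with $(d/n)^{1/2}$ for independent labels.

The last two theorems concern Markov labels. Let $K(n,d)$ be the infimum of those $K$ for which a single estimator satisfies $\mathbb P\big(\ell^2(\hat\theta,\theta)\le KM_d(|\theta|^2,\delta)\big)\ge0.9$ for all $\theta$ and all $\delta$.

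**Theorem 4 (adaptation).** Let $n\ge16$ and $D\ge d+\log\log n$. There is a polynomial-time estimator, using neither $r$ nor $\delta$, with $\ell^2(\hat\theta,\theta)\le CM_D(r,\delta)$ with probability at least $1-Ce^{-D}$. Moreover,
$$K(n,d)\asymp1+\frac{\log\log n}d .$$

So the gap conjectured in [KN] is absent when $d\gtrsim\log\log n$, and present otherwise.

For $1/n\le\delta\le1/2$, let $\mathcal E$ be the infimum of those $\varepsilon$ for which some estimator satisfies $\mathbb P(|\hat\delta-\delta'|\le\varepsilon)\ge0.9$ for all $|\theta|^2=r$ and all true flip probabilities $\delta'\in[\delta/2,\delta]$.

**Theorem 5 (flip probability).** For all $n$ and $d$,
$$\mathcal E\asymp\delta\quad\text{if }r\le c\sqrt{\delta d/n},\qquad\quad \mathcal E\asymp\sqrt{\frac\delta n}\Big(1+\frac\delta r\Big)\quad\text{if }r\ge C\sqrt{\delta d/n}.$$

The dimension enters only through the threshold. There the error drops from $\delta$ to $\delta/\sqrt{\min(d,n\delta)}$.

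All results are for Gaussian noise. The estimators in Theorems 1–3 are not claimed to run in polynomial time.

## 2. Standard tools

**Gaussian channels** [GSV, LS]. Let a bounded random vector $\xi$ be observed through $\sqrt s\,\xi+W$, together with side data independent of $W$. Let $m_s$ and $\Gamma_s$ be the posterior mean and covariance, and let $\Lambda_s$ be the log-likelihood ratio against pure noise. Realize the channel as the process $s\xi+B_s$, with $B$ a Brownian motion. Then $m_s$ is a martingale, and
$$d\Lambda_s=\langle m_s,d\tilde B_s\rangle+\tfrac12|m_s|^2ds,\qquad \frac d{ds}\mathbb E|m_s|^2=\mathbb E\|\Gamma_s\|_F^2,\tag{1}$$
where $\tilde B$ is the innovation Brownian motion. In particular $\psi'=\frac12\mathbb E|m_s|^2$, so $\psi$ is convex and nondecreasing.

**Change of measure.** Suppose the data have log-likelihood ratio $\Lambda$, and $e^g$ has mean at most $1$ under pure noise. Markov's inequality gives $\mathbb P(g-\Lambda>x)\le e^{-x}$. Hence, in the one-dimensional model,
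$$\mathbb E\big(\mathbb E[g\mid\eta]-\lambda_s(\eta)\big)_+\le1.\tag2$$
A superscript $B$ refers to the label law $\pi(\cdot\mid B)$. Applying the same tail bound under $\mathbb P^B$ gives the second of the inequalities
$$\Lambda^B\le\Lambda+\log\frac1{\pi(B)},\qquad \|\Lambda^B-\Lambda\|_{L^2(\mathbb P^B)}\le2+\log\frac1{\pi(B)}.\tag3$$
The first is immediate from the definition.

## 3. Proof of Theorem 1

For general $\pi$ we have no useful Lipschitz bound on $L_s$. The key step replaces $L_s$ by a convex 1-Lipschitz function that keeps its detection power at every point.

**Lemma 6.** Let $L:\mathbb R^n\to\mathbb R$ be convex with $\mathbb Ee^{L(W)}\le1$. There is a convex 1-Lipschitz function $h$ with $\mathbb Eh(W)=0$ such that, for every $\mu$ with $\lambda:=\mathbb EL(\mu+W)\ge C$,
$$\mathbb Eh(\sqrt2\,\mu+W)\ge\sqrt\lambda/16 .$$

*Proof.* Let $\gamma$ be the standard Gaussian measure and $\Phi$ the normal distribution function. For $T\in\{2,4,8,\dots\}$, the set $K_T=\{L\le T\}$ is convex and $\gamma(K_T)\ge1-e^{-T}$. Ignore those $T$ with $K_T=\mathbb R^n$; if none remain, take $h=0$. Put
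$$h_T(x)=-\Phi^{-1}\big(\gamma(\sqrt2K_T-x)\big).$$
Ehrhard's inequality [E] states that $\Phi^{-1}\circ\gamma$ is concave under Minkowski combinations of convex sets. So $h_T$ is convex. The Neyman–Pearson lemma for two shifted Gaussians shows that $h_T$ is 1-Lipschitz. By construction,
$$\mathbb P(L(\mu+W)>T)=\mathbb E\,\Phi\big(h_T(\sqrt2\mu+W)\big).\tag4$$

At $\mu=0$ the left side is at most $e^{-T}$. So the median $a$ of $h_T(W)$ satisfies $\Phi(a)\le2e^{-T}$, which gives $\mathbb Eh_T(W)\le-\sqrt T+C$. Define
$$\tilde h=\sup_T\,(h_T+\sqrt T/2).$$
Gaussian concentration gives $\mathbb E\tilde h(W)\le\sum_TCe^{-cT}\le C$. Thus $\tilde h$ is finite, convex and 1-Lipschitz. Set $h=\tilde h-\mathbb E\tilde h(W)$.

Now fix $\mu$ with $\lambda$ large. Some dyadic $T\ge\lambda/4$ has $\mathbb P(L(\mu+W)>T)\ge e^{-T/64}$. Otherwise we would have $\lambda\le\lambda/2+\sum_TTe^{-T/64}$, which is false for large $\lambda$.

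By (4), this probability equals $\mathbb P(h_T(\sqrt2\mu+W)-N>0)$, with $N$ an independent standard normal. The variable inside is a $\sqrt2$-Lipschitz function of $(W,N)$. Concentration therefore forces its mean to be at least $-\sqrt T/4$. Hence
$$\mathbb Eh(\sqrt2\mu+W)\ge\sqrt T/4-C\ge\sqrt\lambda/8-C\ge\sqrt\lambda/16.\qquad\square$$

**Proof of (a).** Apply the lemma to $L_{r/24}$. Put $\mu=\sqrt{r/3}\,\eta$. By adding independent Gaussian noise and applying an orthogonal $3\times3$ matrix, turn $Y$ into three matrices $Y_j=u\mu^\top+Z_j$ with independent standard noises. Let $\mathcal N$ be a 1-net of the sphere with at most $3^d$ points. The estimator has three steps:
$$\hat v\in\arg\max_{v\in\mathcal N}h(Y_1^\top v),\qquad g\in\partial h(Y_2^\top\hat v),\qquad \hat u=\frac{Y_3g}{|Y_3g|}.$$
If $g=0$, let $\hat u$ be any unit vector.

Fix $\eta$ and write $\lambda=\lambda_{r/24}(\eta)$. We may assume $\lambda\ge C(d+x)$, since otherwise the claim is trivial. The function $H(a)=\mathbb Eh(a\mu+W)$ is convex, with $H(0)=0$ and $H(1/2)\ge\sqrt\lambda/16$. So $H(a)\ge\sqrt\lambda/16$ for all $a\ge1/2$.

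Some $v\in\mathcal N$ has $\langle u,v\rangle\ge1/2$. By concentration and a union bound, $\hat a=\langle u,\hat v\rangle$ satisfies
$$H(\hat a)\ge\sqrt\lambda/16-C\sqrt{d+x}$$
with probability at least $1-2e^{-x}$.

Given $Y_1$, write $Y_2^\top\hat v=\hat a\mu+W$. By convexity and concentration, with probability at least $1-2e^{-x}$,
$$\hat a\langle g,\mu\rangle\ge h(\hat a\mu+W)-h(W)\ge H(\hat a)-2\sqrt{2x}.$$
So $|\langle g,\mu\rangle|\ge\sqrt\lambda/32$, while $|g|\le1$.

Finally, $Y_3g=\langle g,\mu\rangle u+Z_3g$, and $|Z_3g|\le\sqrt d+\sqrt{2x}$ with probability at least $1-e^{-x}$. This proves (a).

**Proof of (b).** The law $P_u$ of $Y$ has log-likelihood ratio $L_r(Y^\top u)$ against pure noise. Let $a=\langle u,v\rangle$. Since $L_r$ is convex and $\nabla L_r=\sqrt r\,m_r$,
$$\mathrm{KL}(P_u\|P_v)=\mathbb E\big[L_r(\sqrt r\eta+W)-L_r(a\sqrt r\eta+W)\big]\le(1-a)\,r\,\mathbb E|m_r|^2\le|u-v|^2\psi(2r).$$
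The last step uses $r\psi'(r)\le\psi(2r)$.

Let $u$ be uniform on a spherical cap of Euclidean radius $t$, where $t^2=d/(d+\psi(2r))$. The mutual information between $u$ and $Y$ is then at most $4d$. Every set $\{u:\ell(y,u)\le\varepsilon t\}$ has prior mass at most $2(C\varepsilon)^{d-1}$. For a small absolute $\varepsilon$, Fano's inequality gives
$$\mathbb P(\ell(\hat u,u)\le\varepsilon t)\le\frac{4d+\log2}{(d-1)\log(1/(C\varepsilon))-\log2}\le\frac12 .$$
Averaging over the centre of the cap gives the uniform prior. Now apply this to $\pi(\cdot\mid B)$, and bound $\psi^B(2r)$ by the first part of (3).

**Proof of (c).** Integrating (a) gives the upper bound. For the lower bound, let $U=U(2r)$ and $B_j=\{2^j\le1+\lambda_{2r}^+/d<2^{j+1}\}$ for $j\ge0$. Then $U\le\sum_j2^{-j}\pi(B_j)$. The terms with $\pi(B_j)<U/4$ total at most $U/2$. Apply (b) to each of the other sets $B_j$ and sum. $\square$

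## 4. Proof of Theorem 2

Absorb $\sqrt r$ into $\eta$, so that $r=1$. By applying a random rotation, $R$ equals the Bayes risk for uniform $u$. We use this prior throughout.

Step 2 uses the adaptive interpolation of Barbier and Macris [BM]. The usual concentration estimates for that method depend on $n$ and on the structure of $\pi$. Steps 1 and 3 replace them.

For $z=(t,s,h)\in[0,\infty)^3$, consider the observations
$$\sqrt t\,u\eta^\top+Z,\qquad\sqrt s\,\eta+W,\qquad\sqrt{hd}\,u+W',$$
with independent standard Gaussian noises. Let $\Lambda_z$ be their log-likelihood ratio against pure noise, and put $F(z)=\mathbb E\Lambda_z/d$. Let $(u',\eta')$ be a posterior sample, and set
$$P=\langle\eta,\eta'\rangle/d,\qquad Q=\langle u,u'\rangle .$$
By (1),
$$2\nabla F=(\mathbb E[PQ],\ \mathbb EP,\ \mathbb EQ).\tag5$$

Each of $\mathbb EP,\mathbb EQ,\mathbb E[PQ],\mathbb EP^2,\mathbb EQ^2$ is the squared $L^2$ norm of the posterior mean of a tensor. So each is nonnegative and does not decrease when information is added. In particular, $F$ is convex in each coordinate. Revealing $u$ gives
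$$0\le F(z)\le\psi(s+t)/d+h/2,\qquad \mathbb EP\le2\psi'(s+t)/d.\tag6$$

Call a sequence of label laws *regular* if $\psi(s)/d\to\varphi(s)$ for all rational $s$, and $\operatorname{Var}\Lambda_z=o(d^2)$ for all rational $z$. For such a sequence, $\psi/d\to\varphi$ locally uniformly, and $\varphi$ is convex and nondecreasing. By (6) and convexity, $F$ and $\nabla F$ are locally bounded, uniformly in $d$. Steps 1 and 2 concern regular sequences.

### Step 1: overlap concentration

We claim that if $z'>z$ in every coordinate, then
$$(\mathbb E_zP^2)^{1/2}\le\mathbb E_{z'}P+o(1),\qquad(\mathbb E_zQ^2)^{1/2}\le\mathbb E_{z'}Q+o(1).\tag7$$

Fix the first and third coordinates at rational values between those of $z$ and $z'$. Take rationals $s_0,s_1,s_2$ with $s<s_0<s_1<s_2<s'$, and apply (1) with $\xi=\eta$. Since $\mathbb E|m_{s_2}|^2=O(d)$, some $\sigma\in[s_0,s_1]$ has $\mathbb E\|\Gamma_\sigma\|_F^2=O(d)$. Let
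$$I=\frac1{s_2-s_1}\int_{s_1}^{s_2}|m_v|^2\,dv .$$
By (1), $(s_2-s_1)I/2$ equals $\Lambda_{s_2}-\Lambda_{s_1}$ minus a stochastic integral of variance $O(d)$. Regularity gives $\operatorname{Var}I=o(d^2)$, so $\|I\|_2\le d\,\mathbb E_{z'}P+o(d)$.

Since $|m_v|^2$ is a submartingale, $|m_\sigma|^2$ is at most the conditional expectation of $I$ at time $\sigma$. Therefore
$$d\,(\mathbb E_zP^2)^{1/2}\le\big(\mathbb E\|m_\sigma m_\sigma^\top+\Gamma_\sigma\|_F^2\big)^{1/2}\le\|I\|_2+O(\sqrt d).$$
This proves the first claim in (7). The second follows in the same way, with $\xi=\sqrt d\,u$.

Now take $z'=z+(\varepsilon,\varepsilon,\varepsilon)$ and integrate over a fixed box. The integral of $(\mathbb E_{z'}Q)^2-(\mathbb E_zQ)^2$ is $O(\varepsilon)$, because $0\le\mathbb EQ\le1$. Dominated convergence then gives $\int\operatorname{Var}_zQ\,dz\to0$. By (7) and monotonicity, $\mathbb E_zP^2$ is bounded on the box. Hence
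$$\int_{\rm box}|\operatorname{Cov}_z(P,Q)|\,dz\to0.\tag8$$

### Step 2: the limit of $F$

Put $\chi(h)=\frac12(h-\log(1+h))$ and
$$G(m)=\tfrac12(m+\log(1-m))=\min_{\beta\ge0}\{\chi(\beta)-m\beta/2\}.$$
The minimum is attained at $\beta=m/(1-m)$. Define
$$\mathcal F(t,s,h)=\max_{0\le m<1}\{\varphi(s+tm)+hm/2+G(m)\}.$$
We claim that, for $t>0$,
$$\mathcal F(z)\le\liminf F(z)\le\limsup F(z)\le\mathcal F(z)+h^2/4.\tag9$$

First consider $t=0$, and let $V=\sqrt{hd}\,u+W'$. By symmetry $\mathbb E[u\mid V]$ is parallel to $V$, and $\langle u,V/|V|\rangle\to\sqrt{h/(1+h)}$ in probability. So $\mathbb EQ\to h/(1+h)$. It follows that $F(0,s,h)\to\varphi(s)+\chi(h)$ locally uniformly.

For $t>0$, follow a path $z(\tau)=(t-\tau,S(\tau),H(\tau))$, $0\le\tau\le t$, with $S'=a$ and $H'=b$. Start from $(S,H)(0)=(s,h)+\omega$, where $\omega\in(0,\varepsilon)^2$. By (5),
$$2\frac{dF}{d\tau}=ab-\operatorname{Cov}(P,Q)-(\mathbb EP-b)(\mathbb EQ-a).$$
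We use two choices, each of which cancels the last term:

* (i) $a=m$ is a constant in $[0,1)$, and $b=\mathbb E_{z(\tau)}P$.
* (ii) $a=\mathbb E_{z(\tau)}Q$ and $b=\beta/t$, where $\beta=\nu a/(1-\nu a)$ for a fixed $\nu\in(0,1)$.

In both cases the vector field is smooth in $(S,H)$. It is bounded uniformly in $d$, by (6) in case (i) and because $a\le1$ in case (ii). Its divergence is nonnegative, by the monotonicity of $\mathbb EP$ and $\mathbb EQ$.

By Liouville's formula, the injective map $\omega\mapsto(S(\tau),H(\tau))$ has Jacobian at least $1$. Averaging over $\omega$ and using (8), we can choose $\omega=\omega_d$ so that the covariance term integrates to $o(1)$. Then
$$F(z)=\varphi(S(t))+\chi(H(t))-\tfrac12\int_0^tab\,d\tau+O(\varepsilon)+o(1).\tag{10}$$

With choice (i), the integral equals $m(H(t)-H(0))$. Since $\chi(H(t))-mH(t)/2\ge G(m)$, we get the lower bound in (9).

With choice (ii), Jensen's inequality bounds the main part of (10) by the time average of
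$$\varphi(S(0)+ta)+\chi(H(0)+\beta)-a\beta/2 .$$
We have $\chi'(\beta)=\nu a/2$ and $\chi''\le1/2$. So this expression is at most
$$\varphi(S(0)+ta)+G(\nu a)+H(0)\nu a/2+H(0)^2/4 .$$
Let $d\to\infty$, then $\varepsilon\to0$, then $\nu\to1$. This gives the upper bound in (9).

### Step 3: decomposition into regular laws

Enumerate the nonnegative rationals as $s_i$ and the rational points as $z_i$. If $k\to\infty$ slowly enough, the set
$$\{\eta:\ |\lambda_{s_i}(\eta)/d-\varphi(s_i)|\le1/k\ \text{ for all }i\le k\}$$
has probability $1-o(1)$. By (3), any sequence of subsets $B$ of this set with $\pi(B)\ge1/(2d)$ satisfies $\psi^B(s)/d\to\varphi(s)$ for rational $s$.

Condition $\pi$ on this set. This changes $R$ by $o(1)$, since estimators may be taken in the unit ball. Now (6) shows that $\mathbb E|\Lambda_z|\le dF(z)+2=O(d)$. So $\mathbb E[\Lambda_z\mid\eta]/d$ is tight for each $z$.

Partition the set into cells according to the integers
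$$\big\lfloor k'\,\mathbb E[\Lambda_{z_i}\mid\eta]/d\big\rfloor,\qquad i\le k'.$$
For fixed $k'$, tightness shows that the cells of mass less than $1/d$ have total mass $o(1)$. This remains true if $k'\to\infty$ slowly enough.

Every sequence of cells $B$ of mass at least $1/d$ is regular. Indeed, $\mathbb E[\Lambda_z^B\mid u,\eta]$ does not depend on $u$, by rotation invariance. For rational $z$, its standard deviation is eventually at most $d/k'+2+\log d=o(d)$, by (3) and the definition of the cells. The Gaussian Poincaré inequality controls the rest of the variance:
$$\mathbb E^B\operatorname{Var}(\Lambda^B_z\mid u,\eta)\le d\,\mathbb E^B[tPQ+sP+hQ]=O(d).$$

Since the sequence of cells was arbitrary, (7) and (9) hold uniformly over these cells. Condition $\pi$ on their union, which again changes $R$ by $o(1)$. By (3), $F=\sum_B\pi(B)F^B+o(1)$. So (9) also holds for $\pi$ itself.

### Step 4: the risk

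Write $m=m_*$, $p=m/(1-m)$ and $z_0=(1,0,0)$. The function $\varphi$ is convex and nondecreasing, and $\varphi+G$ is maximal at $m$. Hence $\varphi$ is differentiable at $m$ with $\varphi'(m)=p/2$ (one-sided if $m=0$).

By uniqueness, the maximizers defining $\mathcal F(z)$ tend to $m$ as $z\to z_0$. Evaluating the objective at those maximizers and at $m$ gives
$$\mathcal F(z_0+w)=\mathcal F(z_0)+\tfrac12\langle(mp,p,m),w\rangle+o(|w|).\tag{11}$$

Let $\mathcal O$ consist of the cell containing $\eta$ together with the observations at $z_\varepsilon=z_0+(\varepsilon,\varepsilon,\varepsilon)$. Realize $Y$ as a noisier version of these observations, and include it in $\mathcal O$. From now on, $o(1)$ refers to $d\to\infty$ followed by $\varepsilon\to0$.

By coordinatewise convexity, each derivative in (5) lies between two difference quotients. So (9) and (11), together with (7) for $z_\varepsilon<z_{2\varepsilon}$, give:

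* Under the observation $Y$: $\ \mathbb E[PQ]=mp+o(1)$.
* Under $\mathcal O$: $\ \mathbb EQ=m+o(1)$, $\ \mathbb EQ^2\le m^2+o(1)$, $\ \mathbb EP^2\le p^2+o(1)$.

Put $A=\mathbb E[uu^\top\mid Y]$, $A'=\mathbb E[uu^\top\mid\mathcal O]$ and $\bar u=\mathbb E[u\mid\mathcal O]$. Then $\mathbb E\|A\|_F^2\le\mathbb E\|A'\|_F^2\le m^2+o(1)$. For any estimator based on $Y$,
$$\mathbb E\ell^2(\hat u,u)\ge\mathbb E\big[1+|\hat u|^2-2|\hat u|\,\|A\|_{op}^{1/2}\big]\ge1-\mathbb E\|A\|_{op}\ge1-m-o(1).$$

If $m=0$, the estimator $0$ attains this bound. Suppose $m>0$. Cauchy–Schwarz under the observation $Y$ gives
$$m^2p^2-o(1)\le(p^2+o(1))\,\mathbb E\|A\|_F^2 .$$
Hence $\mathbb E\|A'-A\|_F^2=\mathbb E\|A'\|_F^2-\mathbb E\|A\|_F^2=o(1)$. Also $A'-\bar u\bar u^\top$ is positive semidefinite, so
$$\mathbb E\|A'-\bar u\bar u^\top\|_F^2\le\mathbb E\|A'\|_F^2-(\mathbb E|\bar u|^2)^2=o(1).$$

Choose $\hat u$ to minimize $\|A-\hat u\hat u^\top\|_F$. Then
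$$\ell^2(\hat u,\bar u)\le\sqrt2\,\|\hat u\hat u^\top-\bar u\bar u^\top\|_F\le2\sqrt2\,\|A-\bar u\bar u^\top\|_F ,$$
which has mean $o(1)$. Since $\mathbb E|\bar u-u|^2=1-m+o(1)$, this estimator has risk at most $1-m+o(1)$. $\square$

## 5. Proof of Theorem 3

We use two correlation inequalities for ferromagnets. Both pass to marginals and limits.

* Under any external field, $0\le\operatorname{Cov}(\eta_i,\eta_j)\le\Sigma_{ij}$. The left side is the FKG inequality. The right side is due to Ding, Song and Sun [DSS, Corollary 1.3].
* Lebowitz's inequality [L]: $\mathbb E\eta_i\eta_j\eta_k\eta_l\le\Sigma_{ij}\Sigma_{kl}+\Sigma_{ik}\Sigma_{jl}+\Sigma_{il}\Sigma_{jk}$.

The second gives, for symmetric $A$ with nonnegative entries,
$$\operatorname{Var}(\eta^\top A\eta)\le2\operatorname{tr}(A\Sigma A\Sigma).\tag{12}$$

The posterior given $x=\sqrt s\eta+W$ is $\pi$ with external field $\sqrt s\,x$. So the first inequality applies to $\Gamma_s$; Bauerschmidt and Dagallier [BD] use it in a similar way. Since $\psi(0)=\psi'(0)=0$, (1) yields
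$$2\psi''(s)\le\sum_{i,j}\Sigma_{ij}\,\mathbb E(\Gamma_s)_{ij}\le\|\Sigma\|_F^2,\qquad\psi(s)\le\tfrac14s^2\|\Sigma\|_F^2.\tag{13}$$

For Markov labels this gives $\psi(s)\lesssim n\min(s,s^2/\delta)$. Theorem 1(b) therefore removes the logarithm from the lower bound of [ZW].

**(a)** Let $s=vr$ with $v$ fixed. The hypotheses give $s\|\Sigma\|_{op}\to0$. Take
$$g(x)=\tfrac s2x^\top\Sigma x+\tfrac12\log\det(I-s\Sigma),$$
so that $\mathbb Ee^{g(W)}=1$. Then
$$\mathbb E[g\mid\eta]=\tfrac12s^2\eta^\top\Sigma\eta-(\tfrac14+o(1))s^2\|\Sigma\|_F^2 .$$
The variable $\eta^\top\Sigma\eta$ has mean $\|\Sigma\|_F^2$. By (12), its variance is at most $2\|\Sigma\|_{op}^2\|\Sigma\|_F^2$. So $\mathbb E[g\mid\eta]/d\to\kappa v^2/4$ in $L^2$.

By (2), $\mathbb E(\kappa v^2/4-\lambda_s/d)_+\to0$. By (13), $\mathbb E\lambda_s/d\le\kappa v^2/4+o(1)$. Hence $\lambda_{vr}/d\to\kappa v^2/4$ in $L^1$.

The function $\kappa m^2/4+G(m)$ has derivative $\frac m2(\kappa-\frac1{1-m})$. Its unique maximizer is $(1-1/\kappa)_+$, and Theorem 2 applies.

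**(b)** At criticality, $\Sigma_{ij}\asymp(1+|i-j|)^{-1/4}$ [MW]. For $s\le2$, let $b=\lceil s^{-4/7}\rceil$.

Split the sum in (13) at distance $b$. The quantity $\sum_{ij}\mathbb E(\Gamma_s)_{ij}$ is the minimal mean squared error for estimating $\sum_i\eta_i$, so it is at most $n/s$. Therefore
$$\psi''(s)\lesssim nb^{3/2}+b^{-1/4}n/s\lesssim ns^{-6/7}.$$
Thus $\psi(2r)\lesssim nr^{8/7}$, and Theorem 1(b) gives the lower bound.

For the upper bound we may assume that $nr^{8/7}$ is large. Take $s=r/24$, and pack a grid of $k\asymp nr^{8/7}$ disjoint $b\times b$ blocks into the square. Let $\Pi$ project onto the span of their indicators. Then $\mathbb E\,s|\Pi\eta|^2\asymp skb^{7/4}\asymp k$. By (12), summing over pairs of grid positions,
$$\operatorname{Var}(s|\Pi\eta|^2)\lesssim\sum_{x,y}(1+|x-y|)^{-1/2}\lesssim k^{7/4}.$$
So $s|\Pi\eta|^2\ge ck$ with probability at least $0.99$.

Apply (2) to $g(x)=\frac\beta2|\Pi x|^2+\frac k2\log(1-\beta)$, with $\beta$ a small constant. This gives $\lambda_s(\eta)\gtrsim k$ with probability at least $0.98$. Theorem 1(a) concludes the proof. $\square$

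## 6. Markov labels

### 6.1 Three estimates

**Labels.** The Hessian of $v\mapsto\log\mathbb Ee^{\langle v,\eta\rangle}$ is a covariance under an external field. Its entries lie in $[0,\rho^{|i-j|}]$, so its norm is at most $1/\delta$. Hence
$$\mathbb Ee^{\langle v,\eta\rangle}\le e^{|v|^2/(2\delta)}.\tag{14}$$

**Noise.** Let $\Xi=\sigma uv^\top+Z$ be a $d\times b$ matrix, with unit vectors $u,v$, and let $D\ge d$. Standard Gaussian matrix bounds [V] give, with probability at least $1-Ce^{-2D}$,
$$\|\Xi\Xi^\top-bI-\sigma^2uu^\top\|_{op}\lesssim\sqrt{D(b+D)}+\sigma\sqrt D.\tag{15}$$

**Scalar moments.** Suppose $x_i=\sqrt{r'}\eta_i+w_i$ with standard Gaussian noise, and let $k\delta\le1/4$. Take $J$ disjoint triples of consecutive blocks of length $k$, and write $\bar x_1,\bar x_2,\bar x_3$ for the block means in a triple. For $j=0,1,2$, let $\hat c_j$ be the average over the triples of $\bar x_1\bar x_{1+j}-\mathbf 1_{j=0}/k$.

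These terms are unchanged by a sign flip of the triple, so they are i.i.d. across triples. Their subexponential norm is $O(r'+1/k)$. By Bernstein's inequality, with probability at least $1-6e^{-D}$, each $\hat c_j$ is within
$$\mathsf e=C(r'+1/k)\big(\sqrt{D/J}+D/J\big)$$
of its mean $c_j$. With $z=\rho^k\in[1/2,1]$, the means satisfy
$$c_0=r'V(z),\qquad c_1\ge r'/4,\qquad c_2=zc_1,\qquad\text{where } V(z)=k^{-2}\sum_{i,j\le k}z^{|i-j|/k}.$$
On $[1/2,1]$, the function $V$ is 2-Lipschitz and takes values in $[1/2,1]$. Let $\hat z$ be $\hat c_2/\hat c_1$ clipped to $[1/2,1]$, and put $\hat r=\hat c_0/V(\hat z)$. Then
$$|\hat z-z|\lesssim\mathsf e/r',\qquad|\hat r-r'|\lesssim\mathsf e.\tag{16}$$
When $\mathsf e>c_1/2$, the first bound holds because of the clipping. The estimator $\hat r$ removes the bias from block averaging that limits the adaptive procedure of [KN].

### 6.2 Theorem 4: upper bound

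Let $N$ be the power of two in $(n/4,n/2]$. We use two disjoint segments of the data, each of length $N$. Any statistic of the second segment that is invariant under a global sign flip is independent of the first segment. Put $b_*=N\delta+D$.

**Stage 1: direction and scale.** As in [ZW], average over blocks. For each power of two $b\le N$, let $\Pi_b$ project onto the vectors that are constant on $b$ equal consecutive blocks of the first segment. Define
$$S_b=Y\Pi_bY^\top-bI,\qquad w_b=\sqrt{D(b+D)},\qquad T_b=\lambda_{\max}(S_b)/w_b .$$
Let $\hat b$ maximize $T_b$. If $T_{\hat b}\le C_1$, where $C_1$ is a large constant, output $0$. Otherwise let $\hat u$ be the top unit eigenvector of $S_{\hat b}$.

Write $A_b=r|\Pi_b\eta|^2$. There are at most $\log_2n$ values of $b$, and $D\ge\log\log n$. So the following three facts hold together with probability at least $1-Ce^{-D}$.

1. For all $b$, (15) holds with $\sigma^2=A_b$. Hence $A_b/(2w_b)-C\le T_b\le2A_b/w_b+C$.
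2. The segment has at most $2b_*$ flips, by a Chernoff bound. Hence some $b_0\le8b_*$ has $A_{b_0}\ge rN/2$.
3. For all $b$, $A_b\lesssim rN\min\{1,(b+D)/b_*\}$. This is trivial if $N\delta\le D$. Otherwise it follows from $|\Pi_b\eta|^2\lesssim(b+D)/\delta$, which holds by (14) and a net argument.

By facts 1 and 2,
$$T_{\hat b}+C\gtrsim rN/\sqrt{Db_*}.$$
If the output is $0$, then $r\lesssim\sqrt{Db_*}/N$. This implies $r\lesssim M_D(r,\delta)$, as required.

Otherwise, put $y=(\hat b+D)/b_*$. Facts 1 and 3 give
$$\frac{rN}{\sqrt{Db_*}}\lesssim T_{\hat b}\asymp\frac{A_{\hat b}}{w_{\hat b}}\lesssim\frac{rN}{\sqrt{Db_*}}\min(\sqrt y,1/\sqrt y).$$
It follows that
$$\hat b+D\asymp b_*,\qquad\lambda_{\max}(S_{\hat b})\asymp A_{\hat b}\asymp rN,\qquad rN\gtrsim C_1\sqrt{Db_*}.$$
Let $r'=r\langle\hat u,u\rangle^2$. By (15) and the Davis–Kahan theorem, $r'\ge r/2$ and
$$r-r'\lesssim\frac{D(b_*+rN)}{N^2r}.\tag{17}$$

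**Stage 2: the norm.** Project the second segment on $\hat u$. This gives the scalar model with signal strength $r'$. Put $\tilde b=C_2(\hat b+D+\lambda_{\max}(S_{\hat b}))$, with $C_2$ so large that
$$4(b_*+rN)\le\tilde b\lesssim b_*+rN .$$

If $\tilde b\le N$, round $\tilde b$ up to a power of two $b$. Use $\hat r$ from (16) with $k=N/b$ and $J=\lfloor b/3\rfloor$. Here $k\delta\le1/4$, $r'\le1/k$ and $D\lesssim J$, so the error is $O(\sqrt{Db}/N)$.

If $\tilde b>N$, use $\hat r=N^{-1}\sum x_i^2-1$. Its error is $O(\sqrt{(1+r)D/N}+D/N)$.

In both cases, with probability at least $1-Ce^{-D}$,
$$|\hat r-r'|\lesssim\sqrt{D(b_*+rN)}/N .$$
Output $\hat\theta=\sqrt{\hat r_+}\,\hat u$. Using (17),
$$\ell^2(\hat\theta,\theta)\lesssim\frac{(\hat r-r')^2}{r'}+(r-r')\lesssim\frac{Db_*}{N^2r}+\frac DN\lesssim M_D(r,\delta).$$
The last step uses $r\gtrsim\sqrt{Db_*}/N$. Since $M_D\le(D/d)M_d$, taking $D=d+\log\log n+C$ gives the upper bound on $K(n,d)$.

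### 6.3 Theorem 4: lower bound

Theorem 1(b) with $r=1+d/n$ gives $K(n,d)\ge c$. Put $\mathsf L=\log\log n$. It remains to exclude $K\le\mathsf L/(16d)$ for large $n$. We use a mixture over scales, as in adaptive testing [S].

Let $J=\lfloor(\log n)/4\rfloor$. For $1\le j\le J$, put $\delta_j=4^{-j}$ and $r_j=\sqrt{\delta_j\mathsf L/n}$, so that $r_j\ge\mathsf L/n$. Suppose an estimator achieves $K\le\mathsf L/(16d)$.

* At $\theta=0$ the law of the data does not depend on $\delta$. Taking $\delta=1/n$ gives $|\hat\theta|^2\le\mathsf L/(8n)$ with probability at least $0.9$.
* At $(\sqrt{r_j}e_1,\delta_j)$ we have $KM_d\le r_j/8$. So $|\hat\theta|^2>\mathsf L/(4n)$ with probability at least $0.9$.

Thus the uniform mixture of these $J$ alternatives is at total variation distance at least $0.8$ from pure noise.

Let $\eta^i$ and $\tilde\eta^j$ be independent chains with parameters $\delta_i$ and $\delta_j$. Applying (14) to the one with the larger flip probability, the $\chi^2$ divergence of the mixture satisfies
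$$1+\chi^2=\frac1{J^2}\sum_{i,j}\mathbb Ee^{\sqrt{r_ir_j}\langle\eta^i,\tilde\eta^j\rangle}\le\frac1{J^2}\sum_{i,j}\exp\big(2^{-|i-j|}\mathsf L/2\big)\le1+\frac{3\sqrt{\log n}}J .$$
The last step uses $e^{ax}\le1+ae^x$ for $a\in[0,1]$. So $\chi^2\to0$, a contradiction. $\square$

### 6.4 Theorem 5: upper bounds

The bound $\mathcal E\le\delta$ is trivial. It also settles the case $n\delta\le C$. So assume that $n\delta$ is large and $r\ge C\sqrt{\delta d/n}$. Each event used below has probability at least $0.99$.

Cut the first half of the data into $b\asymp n\delta$ blocks of length $k=\max(1,\lfloor1/(4\delta)\rfloor)$. Each block is independently free of flips with probability at least $3/4$. So the normalized block sums form a matrix $\Xi=\sigma uv^\top+Z$ with $\sigma^2\gtrsim rn$. In particular $\sigma^2\ge C'\sqrt{db}$, with $C'$ as large as we wish. Let $\hat u,\hat v$ be the top singular vectors of $\Xi$.

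If $d\le b$, then (15) and the Davis–Kahan theorem give $|\langle\hat u,u\rangle|\ge1/2$.

If $d>b$, the same argument for $\Xi^\top$ gives $|\langle\hat v,v\rangle|\ge1/2$. Then $|u^\top\Xi\hat v|\ge\sigma/2-|Z^\top u|\ge\sigma/4$, while $|\Xi\hat v|\lesssim\sigma+\sqrt d$, and $\hat u$ is parallel to $\Xi\hat v$.

In both cases,
$$r':=r\langle\hat u,u\rangle^2\gtrsim\min(r,nr^2/d)\gtrsim\min(r,\delta).$$

Project the second half of the data on $\hat u$. If $\delta\le1/4$, put $\hat\delta=(1-\hat z^{1/k})/2$. Then (16), with constant $D$ and $J\asymp n\delta$, gives
$$|\hat\delta-\delta'|\lesssim\frac{|\hat z-z|}k\lesssim\sqrt{\frac\delta n}\Big(1+\frac\delta{r'}\Big)\lesssim\sqrt{\frac\delta n}\Big(1+\frac\delta r\Big).$$
If $\delta>1/4$, then $k=1$, $c_0=r'$ and $c_1=r'(1-2\delta')$. Estimating $1-2\delta'$ by $\hat c_1/\hat c_0$, clipped to $[0,1]$, gives the same bound.

### 6.5 Theorem 5: lower bounds

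**Below the threshold.** Take $u$ uniform, and let $(\tilde u,\tilde\eta)$ be an independent copy of $(u,\eta)$. For any $\delta'\in[\delta/2,\delta]$, (14) bounds the divergence from pure noise:
$$1+\chi^2=\mathbb Ee^{r\langle u,\tilde u\rangle\langle\eta,\tilde\eta\rangle}\le\mathbb Ee^{nr^2\langle u,\tilde u\rangle^2/\delta}\le(1-2c^2)^{-1/2}.$$
Here we used that $\sqrt d\langle u,\tilde u\rangle$ is 1-sub-Gaussian. For small $c$, the values $\delta/2$ and $\delta$ therefore cannot be distinguished with probability $0.9$. So $\mathcal E\ge\delta/4$.

**Above the threshold.** Reveal $\theta$, so that the data reduce to $x_t=\sqrt r\eta_t+w_t$. Let $\delta'=\delta-\Delta$ with $0\le\Delta\le\delta/2$. We show that
$$\mathrm{KL}(P_\delta\|P_{\delta'})\lesssim\frac{n\Delta^2}\delta\min(1,r^2/\delta^2).\tag{18}$$
Le Cam's two-point method with $\Delta=c\sqrt{\delta/n}\,(1+\delta/r)$ then finishes the proof. This $\Delta$ is at most $\delta/2$, because $n\delta\ge1$ and $r\ge\sqrt{\delta/n}$.

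For $r\ge\delta$, (18) follows by revealing the labels. Suppose $r<\delta$. Write $\mathbb E_\delta[\eta_t\mid x_{<t}]=\tanh a_t$. The filter recursion is
$$a_1=0,\qquad y_t=a_t+\sqrt r\,x_t,\qquad a_{t+1}=f_\rho(y_t),\qquad f_\rho(y)=\operatorname{artanh}(\rho\tanh y).$$
Direct differentiation gives $|f_\rho'|\le\rho$ and $|\partial_\rho f_\rho(y)|\le\frac12|\sinh2y|$.

Thus $y_t$ is an odd function of $x$, with $|\partial y_t/\partial x_j|\le\sqrt r\rho^{t-j}$. Evaluated at the noise $w$, it is centered and sub-Gaussian with variance proxy at most $r/(2\delta)$. Also $|y_t(x)-y_t(w)|\le r/(2\delta)$. Since $r<\delta$, we obtain $\|\sinh2y_t\|_2\lesssim\sqrt{r/\delta}$.

Let $a_t'$ be the filter for $\delta'$, run on the same data. Then
$$|a_{t+1}-a'_{t+1}|\le(1-\delta)|a_t-a_t'|+\Delta|\sinh2y_t| ,$$
so $\mathbb E(a_t-a_t')^2\lesssim\Delta^2r/\delta^3$.

Relative to $N(0,1)$, the conditional density of $x_t$ given the past is
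$$e^{-r/2}\big(\cosh(\sqrt rx)+\tanh(a_t)\sinh(\sqrt rx)\big).$$
The bracket is at least $e^{-\sqrt r|x|}$. So the conditional $\chi^2$ divergence between the two models is at most
$$(a_t-a'_t)^2\,\mathbb E\big[\sinh^2(\sqrt rw_1)e^{\sqrt r|w_1|}\big]\lesssim r(a_t-a_t')^2 .$$
The chain rule for KL now gives (18). $\square$
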